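\documentclass[11pt,fleqn,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\grad}{grad}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{{\rm d}}
\newcommand{\tr}[1]{\langle #1\rangle}
\newcommand{\MM}{\mathcal M_N}
\newcommand{\PP}{\mathcal P_N}
\newcommand{\wh}[1]{(#1)^{\wedge}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\par\noindent{\LARGE\bf Convergent Hamiltonian truncations\\ of two-dimensional shallow water equations\\ that retain the potential vorticity Casimirs\par}

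\vspace{7mm}\par\noindent\hspace*{8mm}\parbox{140mm}{\small
We construct finite-dimensional Hamiltonian models of the shallow water equations with arbitrary smooth bottom topography on the torus and on the (possibly rotating) sphere, and we prove that they converge. The unknowns are $N\times N$ matrices. The Poisson bracket satisfies the Jacobi identity and has $N-1$ independent Casimir functions, the moments of a potential vorticity matrix. Mass, energy and all momenta allowed by the topography are conserved exactly, and the depth stays positive for all time. On the sphere the model is a Lie--Poisson system whose rigid-lid restriction is Zeitlin's model of incompressible flow. Every smooth solution with positive depth is approximated with error $O(N^{-2})$ on the sphere and $O(N^{-1})$ on the torus, together with the conserved quantities and the Poisson bracket. An explicit time integrator preserves the bracket and all the Casimirs, and on the sphere it converges under the usual CFL condition. The results hold for general barotropic fluids.
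}\par\vspace{5mm}

\section{Introduction}

Discretizations intended for the atmosphere or the ocean are usually first developed for the shallow water equations
\begin{gather}\label{eq:SW}
u_t+\nabla_uu+\nabla h-\nabla b=0,\qquad h_t+\dv(hu)=0.
\end{gather}
Here $u$ is the horizontal velocity field, $h$ is the depth of the fluid and $b$ is the bottom topography, measured downward. Bihlo and Popovych~\cite{BP} classified the zeroth-order conservation laws of~\eqref{eq:SW} for every~$b$. They also wrote~\eqref{eq:SW} in Hamiltonian form and proved that its Casimir functionals are exactly the integrals $\int hR(q)$, where $q=h^{-1}\curl u$ is the potential vorticity and $R$ is an arbitrary function. Their motivation was to supply criteria for numerical models. This raises the question whether a single model can meet all these criteria. \emph{Is there a sequence of finite-dimensional Hamiltonian systems that has counterparts of these conservation laws, including the whole family of Casimirs, and whose solutions converge to those of~\eqref{eq:SW}?}

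Let us recall what is known. The schemes of Arakawa and Lamb~\cite{AL}, Salmon~\cite{Sal} and McRae and Cotter~\cite{MC} conserve energy and potential enstrophy, but they retain neither the Jacobi identity nor the remaining Casimirs. Higher Casimirs are known to affect the statistics of flows over topography~\cite{AM}. Particle methods can be Hamiltonian and convergent~\cite{GMN}, but their relabeling group is finite and produces no conservation laws. For \emph{incompressible} flow on the torus and on the sphere the question was answered by Zeitlin~\cite{Z1,Z2}, who used Hoppe's approximation~\cite{Hop} of area-preserving diffeomorphisms by ${\rm SU}(N)$. Convergence was proved by Gallagher~\cite{Gal} and by Modin and Viviani~\cite{MV}. This model has grown into the field of matrix hydrodynamics~\cite{MV2}. Its extensions, e.g., to quasi-geostrophic flow~\cite{FCCG} and to magnetohydrodynamics~\cite{Roop}, rely on a divergence-free advecting velocity. The problem of passing to the full shallow water equations is discussed in~\cite{LC}.

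The works closest to ours are those of Rouhi and Abarbanel~\cite{RA} and of Ge and Scovel~\cite{GS}. The former proposed to truncate the relabeling symmetry of the Lagrangian shallow water equations to ${\rm SU}(N)$. We adopt this idea, which also underlies noncommutative fluid models~\cite{JNPP,Sus}. The latter split the Eulerian Poisson manifold into a product and truncated the factors. As far as we know, convergence of solutions has not been proved for any of these constructions. There are two difficulties. If the Cartesian coordinates of fluid particles are replaced by Hermitian matrices, then the Jacobian $1/h$ becomes a commutator, which is traceless and so cannot be positive. Moreover, the pressure force involves two discrete derivatives, each of norm of order~$N$, so that formal consistency says little about solutions.

In the present paper we answer the above question affirmatively on the torus and on the sphere. To our knowledge, the resulting models are the first Hamiltonian truncations of a compressible fluid that retain the potential vorticity Casimirs and are proved to converge. The first difficulty is removed by using curved configuration spaces borrowed from gauge theory. On the torus these are pairs of unitary matrices, as in the twisted Eguchi--Kawai model~\cite{GO}, with winding number~\cite{EL} equal to one. On the sphere we use the Grassmannian on which Steinacker and Szabo~\cite{SS} formulated Yang--Mills theory. The second difficulty is overcome by a matrix version of the relative energy method~\cite{Daf}. We evaluate the exact Eulerian fields on the noncommuting coordinates of the discrete solution itself, after which all terms of order~$N$ in the energy balance cancel.

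The paper is organized as follows. The models are defined in Section~\ref{sec:Models}, and the results are stated in Section~\ref{sec:Results}. Their Hamiltonian structures and conservation laws are studied in Section~\ref{sec:Ham}. Section~\ref{sec:Conv} derives convergence from a lemma on matrix calculus, whose proof is given in Appendix~\ref{sec:Details}. Limitations and open problems are collected in Section~\ref{sec:Concl}.

\section{Barotropic equations and their matrix models}\label{sec:Models}

Let $\Sigma$ be the torus $(\mathbb R/2\pi\mathbb Z)^2$ or the unit sphere in~$\mathbb R^3$, and let $\int$ denote the mean value over~$\Sigma$. We put $\theta:=1/h$ and consider the barotropic systems
\begin{gather}\label{eq:Baro}
u_t+\nabla_uu=a,\qquad \theta_t+u\cdot\nabla\theta=\theta\dv u,\qquad a:=\nabla b-\theta\nabla P(\theta),\qquad P:=-\phi'.
\end{gather}
The internal energy $\phi\in C^\infty(0,\infty)$ is assumed to satisfy $\phi''>0$ and $\phi(0+)=+\infty$. The system~\eqref{eq:SW} corresponds to $\phi(\theta)=1/(2\theta)$. Scalings of~$h$ preserve the class~\eqref{eq:Baro}, and thus we normalize the mass by $\int h=1$. The potential vorticity $q=\theta\curl u$ satisfies $q_t+u\cdot\nabla q=0$.

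The Hamiltonian of~\eqref{eq:Baro} is $\mathcal H=\int h\big(\frac12|u|^2+\phi(\theta)-b\big)$. On the functionals $\mathcal A_{w,f}:=\int h(u\cdot w+f)$, where $w$ is a vector field and $f$ is a function, the Poisson bracket of \cite[Section~5]{BP} takes the form
\begin{gather}\label{eq:Bracket}
\{\mathcal A_{w,f},\mathcal A_{w',f'}\}=\mathcal A_{-[w,w'],\;w'\cdot\nabla f-w\cdot\nabla f'}.
\end{gather}

For $N\times N$ matrices, $N\geqslant2$, we write
\[
\tr A:=N^{-1}\Tr A,\quad \|A\|_2:=\tr{A^*A}^{1/2},\quad A\circ B:=\tfrac12(AB+BA),\quad \Ad_UA:=UAU^{-1},
\]
and $\|A\|$ is the operator norm. Then
\begin{gather}\label{eq:Norms}
\|ABA'\|_2\leqslant\|A\|\,\|B\|_2\,\|A'\|,\qquad \|A\|_2\leqslant\|A\|\leqslant N^{1/2}\|A\|_2.
\end{gather}
Tuples of matrices carry the inner product $(\xi,\xi'):=\sum_j\mathop{\rm Re}\tr{\xi_j^*\xi'_j}$ with the norm $\|\xi\|_2$, and $\|\xi\|:=\max_j\|\xi_j\|$.

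For each surface we now define a manifold~$\MM$ of tuples~$G$ together with the following objects:
\begin{itemize}\itemsep=0ex
\item a positive definite matrix $\tau=\tau(G)$ with $\tr\tau=1$, which represents $\theta$;
\item a Hermitian matrix $\hat f=\hat f(G)$, also written $\wh f$, for each smooth real function~$f$ on~$\Sigma$;
\item a tangent vector $w^\sharp\in T_G\MM$ for each smooth vector field~$w$ on~$\Sigma$;
\item a traceless Hermitian matrix $Q=Q(G,V)$ for each $V\in T_G\MM$, which represents~$q$.
\end{itemize}
One should think of $G$ as the map from particle labels to positions, of $\hat f$ and $w^\sharp$ as compositions with this map, and of $\tr\cdot$ as integration with respect to mass.

\medskip\noindent{\bf The torus.}
Put $\hbar:=2\pi/N$. The manifold $\MM$ consists of the pairs $G=(U_1,U_2)$ of unitary matrices such that
\begin{gather}\label{eq:TorusM}
K:=U_1U_2U_1^{-1}U_2^{-1}=e^{i\hbar\tau}\quad\mbox{with}\quad\tau>0,\quad\tr\tau=1.
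\end{gather}
Where $1$ is not an eigenvalue of~$K$, there is a unique $\tau$ with spectrum in $(0,N)$ and $K=e^{i\hbar\tau}$. It depends smoothly on~$G$, and $\tr\tau$ is an integer since $\det K=1$. Hence $\MM$ is open in ${\rm U}(N)^2$. We describe a tangent vector $(i\alpha_1U_1,i\alpha_2U_2)$ by its Hermitian components $(\alpha_1,\alpha_2)$. For $f=\sum_kf_ke^{ik\cdot x}$ and for $V$ with components $(\beta_1,\beta_2)$ we set
\[
\hat f:=\sum_{k\in\mathbb Z^2}f_k\,U_1^{k_1}\circ U_2^{k_2},\qquad
w^\sharp:=(i\hat w_1U_1,\,i\hat w_2U_2),\qquad
Q:=\frac1\hbar\sum_{j=1}^2\big(U_j^{-1}\beta_jU_j-\beta_j\big).
\]
Translations act by $U_j\mapsto e^{is_j}U_j$.

\medskip\noindent{\bf The sphere.}
We identify a tuple $G=(X_0,X_1,X_2,X_3)$ of Hermitian matrices with the $2N\times2N$ matrix $S=1\otimes X_0+\sum_{j=1}^3\sigma_j\otimes X_j$, where the $\sigma_j$ are the Pauli matrices. The manifold~$\MM$ is given by
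\begin{gather}\label{eq:SphereM}
S^2=1,\qquad \Tr S=2,\qquad \tau:=NX_0>0.
\end{gather}
It is an open subset of the Grassmannian of $(N+1)$-dimensional subspaces of $\mathbb C^2\otimes\mathbb C^N$. The equation $S^2=1$ means that
\begin{gather}\label{eq:Rel}
X_1^2+X_2^2+X_3^2=1-\frac{\tau^2}{N^2},\qquad [X_1,X_2]=\frac{2i}N\,\tau\circ X_3\quad\mbox{and cyclically}.
\end{gather}
Write $X=(X_1,X_2,X_3)$. For a Schwartz function $F(x)=\int_{\mathbb R^3}\tilde F(k)e^{ik\cdot x}\dd k$, the Weyl calculus~\cite{And} defines $F(X):=\int_{\mathbb R^3}\tilde F(k)e^{ik\cdot X}\dd k$. By~\eqref{eq:Rel} we have $\|e^{ik\cdot X}\|\leqslant e^{|\mathop{\rm Im}k|}$ for complex~$k$, so the Paley--Wiener--Schwartz theorem shows that the distribution $F\mapsto F(X)$ is supported in the closed unit ball. Thus $F(X)$ is defined for every $F$ that is smooth on this ball. For a polynomial it is the symmetrized polynomial in~$X$. We set $\hat f:=F(X)$, where $F$ is the harmonic extension of~$f$, so that $\hat1=1$ and $\hat x_j=X_j$. Further,
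\[
w^\sharp:=-\frac i2\Big[\sum_{j=1}^3\sigma_j\otimes\hat\omega_j,\;S\Big]\quad\mbox{with}\quad\omega:=x\times w,\qquad
Q:=\frac{iN}2\sum_{j=0}^3[X_j,V_j].
\]
Rotations act on~$X$ as on a vector and fix~$X_0$.

\medskip\noindent{\bf The dynamics.}
In both cases we identify $T\MM$ with $T^*\MM$ by the inner product and take the canonical Hamiltonian system with
\begin{gather}\label{eq:HN}
\mathcal H^N:=\tfrac12\|V\|_2^2+\tr{\phi(\tau)}-\tr{\hat b}.
\end{gather}
Let $\Pi$ be the orthogonal projection onto $T_G\MM$, let $D$ be the differential of $G\mapsto\tau(G)$, and let $D^*$ be its adjoint. The equations of motion are
\begin{gather}\label{eq:Model}
\dot G=V,\qquad \Pi\dot V=\mathcal F,\qquad \mathcal F:=D^*P(\tau)+\grad\tr{\hat b}.
\end{gather}
For instance, for the shallow water equations with $b=0$, and with $p:=\frac12\tau^{-2}$, they read
\begin{gather*}
\dot U_j=i\beta_jU_j,\quad \hbar\dot\beta_1=p-U_2^{-1}pU_2,\quad \hbar\dot\beta_2=U_1^{-1}pU_1-p\qquad\mbox{on the torus},\\
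\ddot S=\dot SS\dot S+\tfrac N2\big(1\otimes p-S(1\otimes p)S\big)\qquad\mbox{on the sphere}.
\end{gather*}

The group ${\rm PU}(N)$ acts by simultaneous conjugation of all $N\times N$ matrices. It replaces the relabeling group. As for a continuous fluid, the \emph{Eulerian phase space} is the quotient
\[
\PP:=T\MM/{\rm PU}(N).
\]
The functions $\mathcal H^N$, $\mathcal A^N_{w,f}:=(V,w^\sharp)+\tr{\hat f}$ and $\tr{R(Q)\hat f}$ are invariant, and hence they are functions on~$\PP$. The same is true of the momentum $\mathcal J^N_z:=(V,z_N)$, where $z$ is a Killing field of~$\Sigma$ and $z_N$ is the generator of the corresponding translations or rotations of~$\MM$.

\section{Initial data and main results}\label{sec:Results}

\begin{theorem}\label{thm:Structure}
For any $N\geqslant2$ and any $b\in C^\infty(\Sigma)$ the following assertions hold.
\begin{enumerate}\itemsep=0ex
\item[{\rm(i)}] $\PP$ is a smooth Poisson manifold, of dimension $3N^2+1$ for the torus and $3N^2-3$ for the sphere. The sublevel sets of $\mathcal H^N$ are compact. Hence all solutions of~\eqref{eq:Model} are global in time, with positive definite and bounded depth matrix~$\tau^{-1}$.
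\item[{\rm(ii)}] The matrix $Q$ is constant along solutions of~\eqref{eq:Model}, and $\tr{R(Q)}$ is a Casimir function of~$\PP$ for every smooth~$R$. Where $Q$ has simple spectrum, the functions $\tr{Q^2}$, \dots, $\tr{Q^N}$ are independent and the corank of the bracket is exactly $N-1$.
\item[{\rm(iii)}] The momentum $\mathcal J^N_z$ is conserved for every Killing field $z$ with $z\cdot\nabla b=0$.
\item[{\rm(iv)}] For the sphere, $\PP$ is Poisson isomorphic to an open subset of the Casimir level set $\{\det=1\}$ in the dual of the real Lie algebra $\mathfrak{sl}(N,\mathbb C)\ltimes{\rm Herm}(N)$.
\end{enumerate}
\end{theorem}

\begin{remark}
On the torus these are counterparts of all the conservation laws from~\cite{BP} with periodic characteristics. Indeed, in the notation of \cite[Section~3]{BP}, periodicity forces $c_1=0$ and constant $F^1$, $F^2$, $F^3$. Averaging the classifying equation then gives $F^4_t=0$ and $F^2b_x+F^3b_y=0$. This leaves the mass (the Casimir with $R=1$), the energy and the momenta from~(iii).
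\end{remark}

To discretize smooth initial data $(h_0,u_0)$, we start from a \emph{uniform state}, where $\tau=1$. On the torus it is the pair of clock and shift matrices with $U_1U_2=e^{i\hbar}U_2U_1$. On the sphere it is $X_j=2J_j/N$, where the $J_j$ are the spin matrices of size~$N$. Following Moser's deformation argument, we put
\[
h_s:=1+s(h_0-1),\qquad w_s:=h_s^{-1}\nabla\psi,\qquad \dv\nabla\psi=1-h_0,
\]
and solve $\dd G/\dd s=w_s^\sharp$ for $0\leqslant s\leqslant1$, beginning at the uniform state. We take the endpoint as $G(0)$ and set $V(0):=u_0^\sharp$. From now on,
\[
\kappa:=1\quad\mbox{for the torus},\qquad \kappa:=2\quad\mbox{for the sphere}.
\]

\begin{theorem}\label{thm:Conv}
Let $(h,u)$ be a smooth solution of~\eqref{eq:Baro} on $[0,T]\times\Sigma$ with $h>0$, where the smooth topography~$b$ may also depend on~$t$. For all large~$N$ the above initial data are well defined, and on $[0,T]$ the corresponding solution of~\eqref{eq:Model} satisfies
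\begin{gather}\label{eq:Strong}
\|V-u^\sharp\|_2+\|\tau-\hat\theta\|_2+\|Q-\hat q\|_2\leqslant CN^{-\kappa}.
\end{gather}
For all smooth $w$, $w'$, $f$, $f'$, $R$ and every Killing field~$z$, each of the differences
\begin{gather}\label{eq:Weak}
\begin{split}
&\mathcal A^N_{w,f}-\mathcal A_{w,f},\qquad \tr{R(Q)\hat f}-\textstyle\int hR(q)f,\qquad \mathcal H^N-\mathcal H,\qquad \mathcal J_z^N-\int hu\cdot z,\\
&\{\mathcal A^N_{w,f},\mathcal A^N_{w',f'}\}-\{\mathcal A_{w,f},\mathcal A_{w',f'}\},
\end{split}
\end{gather}
evaluated along the two solutions, is at most $CN^{-\kappa}$ in absolute value. The constants~$C$ do not depend on $N$ or~$t$.
\end{theorem}

Since $\PP$ has dimension about $3N^2$, the quantity $1/N$ plays the role of a mesh size.

For time integration we use the St\"ormer--Verlet splitting with step~$\Delta$, cf.~\cite{HLW}. One step adds $\frac12\Delta\mathcal F$ to~$V$, follows the geodesic of ${\rm U}(N)^2$ or of the Grassmannian for the time~$\Delta$, and again adds $\frac12\Delta\mathcal F$, evaluated at the new point and time. The geodesic substep is explicit,
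\[
(U_j,\beta_j)\mapsto(e^{i\Delta\beta_j}U_j,\,\beta_j)\qquad\mbox{or}\qquad (S,V)\mapsto(e^{\Delta VS}S,\,e^{\Delta VS}V).
\]
The step is defined whenever the new point lies in~$\MM$. If $b$ is a fixed finite sum of harmonics, it requires a fixed number of matrix products and diagonalizations.

\begin{theorem}\label{thm:Verlet}
The above step induces a Poisson map of its domain in~$\PP$. It conserves $Q$, and hence all the Casimirs $\tr{R(Q)}$, as well as the momenta from Theorem~\ref{thm:Structure}{\rm(iii)}. In the setting of Theorem~\ref{thm:Conv} there is $c>0$ such that, if $N$ is large and
\[
\Delta\leqslant cN^{-1}\quad\mbox{on the sphere},\qquad \Delta\leqslant cN^{-3/2}\quad\mbox{on the torus},
\]
then the scheme is defined at all times $n\Delta\leqslant T$, and all the estimates of Theorem~\ref{thm:Conv} hold at these times with constants independent of~$\Delta$.
\end{theorem}

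\begin{remark}
The rotating sphere is covered as well. Let $z=\Omega\,e_3\times x$. In the inertial frame, the equations with the Coriolis parameter $2\Omega x_3$ become the system~\eqref{eq:Baro} for the velocity $u+z$, with the topography $b-\frac12|z|^2$ carried along by the rotation. The potential vorticity is then $(\curl u+2\Omega x_3)/h$. Theorems~\ref{thm:Conv} and~\ref{thm:Verlet} apply since they allow $b$ to depend on~$t$. The model is exactly equivariant under rotations, and so in the rotating frame it is the autonomous system on~$\PP$ with the Hamiltonian $\mathcal H^N+\frac12\tr{\wh{|z|^2}}-\mathcal J^N_z$.
\end{remark}

\section{Hamiltonian structures and conservation laws of the models}\label{sec:Ham}

\begin{proof}[Proof of Theorem~\ref{thm:Structure}]
We first show that the positivity of~$\tau$ makes the action of ${\rm PU}(N)$ free. On the torus, a nonscalar unitary matrix commuting with $U_1$ and $U_2$ would split $\mathbb C^N$ into two nonzero invariant subspaces. On each of them $\det K=1$, so the trace of~$\tau$ on each is a positive multiple of~$N$. This contradicts $\Tr\tau=N$.

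On the sphere, let $L:=\ker(S-1)$. We claim that
\begin{gather}\label{eq:Stable}
\dim\big(L\cap(\mathbb C^2\otimes E)\big)\leqslant\dim E\quad\mbox{for every subspace}\quad E\subsetneq\mathbb C^N.
\end{gather}
Let $\rho$ be the orthogonal projector onto~$E^\perp$. The compression of $1\otimes\rho$ to~$L$ lies between $0$ and~$1$, and its kernel is $L\cap(\mathbb C^2\otimes E)$. Its trace is
\[
\tfrac12\Tr\big((1\otimes\rho)(1+S)\big)=\dim E^\perp+\Tr(\rho X_0)>\dim E^\perp.
\]
Hence its rank is at least $N-\dim E+1$, which gives~\eqref{eq:Stable}.

Suppose that $(1\otimes A)L\subseteq L$ for a nonscalar matrix~$A$. Subtracting an eigenvalue, we may assume that both $\ker A$ and $\mathop{\rm im}A$ are proper subspaces. The rank--nullity formula for $1\otimes A$ on~$L$ and~\eqref{eq:Stable} give $N+1\leqslant\dim\ker A+\dim\mathop{\rm im}A=N$, which is absurd. Thus each point of~$\MM$ has trivial stabilizer even in ${\rm PGL}(N,\mathbb C)$.

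(i) The quotient of a symplectic manifold by a free symplectic action of a compact group is a Poisson manifold. Its dimension follows from $\dim\MM=2N^2$ or $2(N^2-1)$, respectively. The function $\phi$ is bounded below on $(0,N]$, and $\tr{\hat b}$ is bounded. A bound on~$\mathcal H^N$ therefore bounds~$V$ and, since $\phi(0+)=+\infty$, gives $\tau\geqslant m$ for some $m>0$. The subset $\{\tau\geqslant m\}$ of~$\MM$ is closed in the ambient compact manifold.

(ii) For Hermitian~$A$, cyclicity of the trace shows that $(V,i[A,G])$ equals $-\hbar\tr{AQ}$ on the torus and $2N^{-1}\tr{AQ}$ on the sphere. So $Q$ is a constant multiple of the equivariant momentum map of ${\rm PU}(N)$, and it is conserved by every invariant Hamiltonian. In particular, $\tr{R(Q)}$ commutes with all functions on~$\PP$. For a free action of a compact group the momentum map is a submersion, and the symplectic leaves of the quotient are the connected components of the quotients of preimages of coadjoint orbits~\cite{OR}. A regular coadjoint orbit has codimension $N-1$ and is defined by the independent functions $\tr{Q^2}$, \dots, $\tr{Q^N}$.

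(iii) Translations and rotations are isometries of~$\MM$ that preserve~$\tau$, and the map $f\mapsto\hat f$ is equivariant. It remains to apply Noether's theorem.

(iv) Both the Grassmannian and ${\rm PGL}(N,\mathbb C)$ have complex dimension $N^2-1$. Hence the orbit of each point of~$\MM$ is Zariski open. The Grassmannian is irreducible, so there is only one such orbit. This identifies $\MM$ with an open subset of ${\rm PGL}(N,\mathbb C)$ on which ${\rm PU}(N)$ acts by multiplication, and $\PP$ with an open subset of $T^*{\rm SL}(N,\mathbb C)/{\rm SU}(N)$.

We now use the semidirect product reduction theorem~\cite{MRW}. If a Lie group $\Gamma$ with Lie algebra $\mathfrak g$ acts linearly on a space~$E$ and $e\in E^*$ has the stabilizer $\Gamma_e$, then $T^*\Gamma/\Gamma_e$ is Poisson isomorphic to $\mathfrak g^*\times\Gamma e\subset(\mathfrak g\ltimes E)^*$. For ${\rm SL}(N,\mathbb C)$ acting on Hermitian forms and $e=1$, the stabilizer is ${\rm SU}(N)$, and the orbit consists of the positive forms of determinant one.
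\end{proof}

Assertion~(iv) parallels~\eqref{eq:Bracket}, which is the Lie--Poisson bracket of the semidirect product of vector fields and functions. We do not claim that one Lie algebra approximates the other, since the hydrodynamic observables $\mathcal A^N_{w,f}$ are nonlinear in the Lie--Poisson coordinates. The next proposition, which is not needed for convergence, compares the spherical model with known truncations.

\begin{proposition}
Let $\Sigma$ be the sphere.
\begin{enumerate}\itemsep=0ex
\item[{\rm(i)}] Imposing the rigid-lid constraint $\tau=1$ on the model gives Zeitlin's model.
\item[{\rm(ii)}] For $b=0$, linear waves about the state of rest have the exact squared frequencies $\phi''(1)\ell(\ell+1)$, $1\leqslant\ell\leqslant N-1$.
\item[{\rm(iii)}] Let $Y$ run through a basis of real spherical harmonics of degrees $1,\dots,N-1$. The spectral coefficients $\tr{\hat Y}$, $\dd\tr{\hat Y}(V)$ and $\tr{Q\hat Y}$ of the depth, of its time derivative and of the vorticity are coordinates on the part of~$\PP$ lying over a neighborhood of the uniform state.
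\end{enumerate}
\end{proposition}

\begin{proof}
(i) If $\tau=1$, then by~\eqref{eq:Rel} the matrices $J_j=NX_j/2$ form a representation of $\mathfrak{su}(2)$ with $\sum J_j^2=(N^2-1)/4$, which is therefore irreducible. So $\{\tau=1\}$ is a single orbit of ${\rm PU}(N)$, on which the potential energy is constant. The kinetic energy of $V=i[A,G]$ is $2N^{-2}\tr{A\,\mathcal LA}$, where $\mathcal L:=\sum_j[J_j,[J_j,\cdot]]$ is the Hoppe--Yau Laplacian, with the eigenvalues $\ell(\ell+1)$, $0\leqslant\ell<N$. Zeitlin's model is the reduced geodesic flow of this metric~\cite{MV2}.

(ii) We have $D^*1=0$ everywhere, since $\tr\tau$ is constant. At the uniform state the formula $D^*A=\frac N4[S,[S,1\otimes A]]$ gives $DD^*=\mathcal L$. Hence the linearized equation for~$\tau$ is $\ddot\tau=-\phi''(1)\mathcal L\tau$.

(iii) Put $X_+:=X_1+iX_2$ and $Y=(x_1+ix_2)^\ell$, so that $\hat Y=X_+^\ell$. This matrix is nonzero at the uniform state for $\ell<N$. Further, $\dd\tr{\hat Y}(\xi)=\ell N^{-1}\Tr(B\xi)$, where the only nonzero block of~$B$ is the upper right one, equal to~$X_+^{\ell-1}$. The lower right block of $[S,B]$ is $X_+^\ell$, and so $\dd\tr{\hat Y}\ne0$. By Schur's lemma, the $N^2-1$ differentials $\dd\tr{\hat Y}$ are independent, and the matrices $\hat Y$ together with~$1$ form a basis. Both properties persist nearby. Thus the $\tr{\hat Y}$ are local coordinates on $\MM/{\rm PU}(N)$. The other coefficients determine the projection of~$V$ to this quotient and the momentum map~$Q$, and hence they determine~$V$.
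\end{proof}

\section{Proof of convergence}\label{sec:Conv}

Below, $O(\ve)$ denotes a number, a matrix or a tuple whose absolute value or norm $\|\cdot\|_2$ is at most $C\ve$. Constants, and lower bounds for~$N$, depend only on the number~$M$ introduced next and on the smooth functions involved. They are uniform when these functions range over compact families in~$C^\infty$.

\begin{lemma}\label{lem:Calc}
Let $\theta\in C^\infty(\Sigma)$, let $G\in\MM$ satisfy $\|\tau\|\leqslant M$, and let $\ve\geqslant N^{-\kappa}+\|\tau-\hat\theta\|_2$. For smooth functions $f$ and~$g$, smooth vector fields $w$ and~$w'$, $R\in C^\infty(\mathbb R)$ and large~$N$, the following assertions hold.
\begin{enumerate}\itemsep=0.5ex
\item[{\rm(a)}] $\|\hat f\|+\|w^\sharp\|\leqslant C$ and $\|\hat f\hat g-\wh{fg}\|\leqslant C/N$. If $f>0$, then $\hat f>0$.
\item[{\rm(b)}] $\hat f\circ\hat g=\wh{fg}+O(\ve)$ and $R(\hat f)=\wh{R(f)}+O(\ve)$.
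\item[{\rm(c)}] Up to errors $O(\ve)$, and with $z$ a Killing field,
\begin{gather*}
Dw^\sharp=\wh{\theta\dv w},\qquad Q(G,w^\sharp)=\wh{\theta\curl w},\qquad (w^\sharp,w'^\sharp)=\tr{\wh{w\cdot w'}},\\
D^*R(\hat\theta)=-\big(\theta\nabla R(\theta)\big)^\sharp,\qquad \grad\tr{\hat f}=(\nabla f)^\sharp,\qquad z_N=z^\sharp.
\end{gather*}
\item[{\rm(d)}] If a curve passes through $G$ with $\|\dot G-u^\sharp\|_2\leqslant\ve$, and $f$ and $w$ may depend on~$t$, then
\[
\frac{\dd\hat f}{\dd t}=\wh{f_t+u\cdot\nabla f}+O(\ve),\qquad \Pi\frac{\dd w^\sharp}{\dd t}=(w_t+\nabla_uw)^\sharp+O(\ve).
\]
\item[{\rm(e)}] For any tangent vector field $\xi$ along any curve through~$G$,
\[
\|D\xi\|_2\leqslant CN\|\xi\|_2,\qquad \Big\|\frac\dd{\dd t}D\xi\Big\|_2\leqslant CN\big(\|\Pi\dot\xi\|_2+\|\dot G\|\,\|\xi\|_2\big).
\]
\end{enumerate}
\end{lemma}

The essential point is that the errors in (c) and~(d) contain no factor~$N$, although $D$ has norm of order~$N$ and nothing is assumed about the regularity of $\tau-\hat\theta$. The lemma is proved in Appendix~\ref{sec:Details}.

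\subsection{Relative energy}

Fix $m,M>0$ such that $3m<\theta<M-3m$ both for the given solution and for the functions $\theta=1/h_s$ used in constructing the initial data. We call $G$ \emph{regular} if $m\leqslant\tau\leqslant M$. Regular states form a compact set, on which Lemma~\ref{lem:Calc}(a) gives $3m\leqslant\hat\theta\leqslant M-3m$. By~\eqref{eq:Norms}, we obtain the following \emph{continuation principle}: a regular state with $\|\tau-\hat\theta\|_2\leqslant mN^{-1/2}$ lies in the interior of the regular set.

We change $\phi$ outside a neighborhood of $[m,M]$ so that $\phi\in C_c^\infty(\mathbb R)$. For $R\in C_c^\infty(\mathbb R)$ and Hermitian matrices, Fourier inversion and Duhamel's formula give
\begin{gather}\label{eq:Lip}
\|\dd R(A)[B]\|_2\leqslant C\|B\|_2,\qquad \|\dd^2R(A)[B,B']\|_2\leqslant C\|B\|_2\|B'\|
\end{gather}
with $C$ independent of~$N$. Put $\Psi(A):=\tr{\phi(A)}$, so that $\dd\Psi(A)[B]=-\tr{P(A)B}$. By~\eqref{eq:Lip}, the symmetric form $\dd^3\Psi$ satisfies $|\dd^3\Psi(A)[B,B',B'']|\leqslant C\|B\|_2\|B'\|_2\|B''\|$. In an eigenbasis of~$A$, the form $\dd^2\Psi(A)[B,B]$ is the sum of the terms $N^{-1}|B_{jk}|^2$ weighted by divided differences of~$\phi'$. Since $\phi''>0$, it is comparable to $\|B\|_2^2$ for $m\leqslant A\leqslant M$.

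Given a curve of regular states with velocity~$V$ and reference fields $(\theta,u)$, we define
\begin{gather*}
v:=V-u^\sharp,\qquad \delta:=\tau-\hat\theta,\qquad \eta:=P(\tau)-P(\hat\theta),\qquad \ve:=N^{-\kappa}+\|v\|_2+\|\delta\|_2,\\
\mathcal W:=\Psi(\tau)-\Psi(\hat\theta)-\dd\Psi(\hat\theta)[\delta].
\end{gather*}
Then $\eta=O(\ve)$, and $\mathcal W$ is comparable to $\|\delta\|_2^2$. By Lemma~\ref{lem:Calc}(c), the force is
\begin{gather}\label{eq:Force}
\mathcal F=D^*\eta+a^\sharp+O(\ve).
\end{gather}

\begin{lemma}\label{lem:Pot}
If $\theta_t+u\cdot\nabla\theta=\theta\dv u$, then along any curve of regular states
\[
\dot\delta=Dv+O(\ve),\qquad \dot{\mathcal W}=-\tr{\eta\,Dv}+O(\ve^2).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Calc}(c,d), both $Du^\sharp$ and $B:=\dd\hat\theta/\dd t$ equal $\wh{\theta\dv u}+O(\ve)$. Since $\dot\tau=Dv+Du^\sharp$, the first formula follows. Differentiation and Taylor's formula give
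\[
\dot{\mathcal W}=-\tr{\eta\dot\delta}+\int_0^1(1-s)\,\dd^3\Psi(\hat\theta+s\delta)[\delta,\delta,B]\,\dd s.
\]
The part $\wh{\theta\dv u}$ of~$B$ is bounded in the operator norm, and so it contributes $O(\ve^2)$. The remaining part is $O(\ve)$, and it contributes $O(\ve^2)$ because $\|\delta\|\leqslant M$.
\end{proof}

\subsection{Continuous time}

\begin{proof}[Proof of Theorem~\ref{thm:Conv}]
\emph{Initial data.} The pair $(1/h_s,w_s)$ satisfies the hypothesis of Lemma~\ref{lem:Pot}, with $s$ as time. Along the curve $\dd G/\dd s=w_s^\sharp$ we have $v=0$, and $\delta=0$ at $s=0$. As long as the curve is regular, $\dd\mathcal W/\dd s\leqslant C(\mathcal W+N^{-2\kappa})$, and hence $\ve\leqslant CN^{-\kappa}$. Since $\kappa>1/2$, the continuation principle shows that for large~$N$ the curve exists and is regular up to $s=1$. So the initial data are well defined and satisfy $\ve(0)\leqslant CN^{-\kappa}$.

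\emph{Stability.} By \eqref{eq:Baro}, \eqref{eq:Model}, \eqref{eq:Force} and Lemma~\ref{lem:Calc}(d), we have $\Pi\dot v=D^*\eta+O(\ve)$. The vector~$v$ is tangent to~$\MM$, and therefore
\[
\frac\dd{\dd t}\,\frac12\|v\|_2^2=\tr{\eta\,Dv}+O(\ve^2).
\]
Adding the identity of Lemma~\ref{lem:Pot} cancels the only term of order~$N$:
\[
\frac\dd{\dd t}\Big(\frac12\|v\|_2^2+\mathcal W\Big)\leqslant C\Big(\frac12\|v\|_2^2+\mathcal W+N^{-2\kappa}\Big).
\]
Gronwall's inequality and the continuation principle show that the solution exists and is regular on $[0,T]$, with $\ve\leqslant CN^{-\kappa}$.

\emph{Transported functions.} If $f_t+u\cdot\nabla f=0$, then by Lemma~\ref{lem:Calc}(d)
\begin{gather}\label{eq:Transport}
\hat f\,\big|_t=\hat f\,\big|_{t=0}+O(N^{-\kappa}).
\end{gather}
The same holds along the curve that defines the initial data. We apply~\eqref{eq:Transport} to $f=q$. Since $Q$ is constant and equals $\hat q+O(N^{-\kappa})$ at $t=0$ by Lemma~\ref{lem:Calc}(c), the estimate~\eqref{eq:Strong} follows.

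At the uniform state $\tr{\hat f}=\int f+O(N^{-2})$. On the torus this holds since $\tr{U_1^{k_1}U_2^{k_2}}=0$ unless $k\in N\mathbb Z^2$. On the sphere the eigenvalues of $k\cdot X$ are $|k|(2j-N-1)/N$, $j=1,\dots,N$. Thus $\tr{e^{ik\cdot X}}$ is the midpoint rule for $\frac12\int_{-1}^1e^{i|k|s}\dd s=\int e^{ik\cdot x}$, with error $O(|k|^2N^{-2})$.

Now take any smooth $f$ at time~$t$ and transport it backward, first by~$u$ and then by~$w_s$. The integral $\int hf$ does not change, and $\tr{\hat f}$ changes by $O(N^{-\kappa})$. Hence
\begin{gather}\label{eq:Trace}
\tr{\hat f}=\textstyle\int hf+O(N^{-\kappa}).
\end{gather}

\emph{Observables.} By \eqref{eq:Norms} and~\eqref{eq:Strong}, $\|Q\|$ is bounded, so we may assume that $R$ has compact support. The bounds for the first four differences in~\eqref{eq:Weak} now follow from \eqref{eq:Strong}, \eqref{eq:Lip}, \eqref{eq:Trace} and Lemma~\ref{lem:Calc}(b,c). Finally, the canonical bracket is
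\[
\{\mathcal A^N_{w,f},\mathcal A^N_{w',f'}\}=-\big(V,[w^\sharp,w'^\sharp]\big)+\dd\tr{\hat f}(w'^\sharp)-\dd\tr{\hat f'}(w^\sharp),
\]
where $[w^\sharp,w'^\sharp]$ is the Lie bracket of vector fields on~$\MM$. Lemma~\ref{lem:Calc}(d), applied to integral curves of $w^\sharp$ and $w'^\sharp$, shows that this equals $\mathcal A^N_{-[w,w'],\,w'\cdot\nabla f-w\cdot\nabla f'}+O(N^{-\kappa})$. It remains to compare with~\eqref{eq:Bracket}.
\end{proof}

\subsection{Discrete time}

\begin{proof}[Proof of Theorem~\ref{thm:Verlet}]
Each substep is the exact flow of the kinetic or the potential part of~\eqref{eq:HN}. Both parts are invariant under ${\rm PU}(N)$ and under the translations or rotations that preserve~$b$. This proves the assertions on structure preservation.

Let $\Delta\leqslant cN^{\kappa/2-2}$ with $c\leqslant1$. The constants~$C$ below do not depend on~$c$. The subscript~$n$ marks quantities at the time $t_n=n\Delta$, with the exact solution as reference. We assume inductively that $G_n$ is regular and $\ve_n\leqslant N^{1/4-\kappa}$. Note that $\Delta N\leqslant1$ and $\Delta^2\leqslant\ve_n$.

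\emph{Reference fields for one step.} During the geodesic substep we use as reference the pressureless flow $(\tilde\theta,\tilde u)$. It solves~\eqref{eq:Baro} with $a$ replaced by zero, and $\tilde\theta=\theta$, $\tilde u=u+\frac12\Delta a$ at~$t_n$. For small~$\Delta$ it is smooth on $[t_n,t_{n+1}]$ with uniform bounds. Its particle paths realize one St\"ormer--Verlet step for the particle equation $\nabla_t\dot x=a(t,x)$ on~$\Sigma$. The local error of that step is $O(\Delta^3)$, together with all its derivatives in the initial point. Hence, in every $C^r$-norm,
\begin{gather}\label{eq:Local}
\tilde\theta=\theta+O(\Delta^3),\qquad \tilde u+\tfrac12\Delta a=u+O(\Delta^3)\qquad\mbox{at}\quad t_{n+1}.
\end{gather}
Let $v$, $\delta$, $\eta$, $\mathcal W$ and $\ve$ without subscripts refer to the geodesic substep and to $(\tilde\theta,\tilde u)$, and let $v^+$ and $v^-$ be the initial and final values of~$v$. By~\eqref{eq:Force},
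\begin{gather}\label{eq:Kick1}
v_n=v^+-\tfrac12\Delta D^*\eta_n+O(\Delta\ve_n),
\end{gather}
and so $v^+=O(\ve_n)$ by Lemma~\ref{lem:Calc}(e).

\emph{The geodesic substep.} Here $\Pi\dot v=O(\ve)$ by Lemma~\ref{lem:Calc}(d), and $\dot{\mathcal W}=O(N\ve^2)$ by Lemma~\ref{lem:Pot}. Since $\Delta N\leqslant1$, Gronwall's inequality and the continuation principle show that the geodesic stays regular, with $\ve\leqslant C\ve_n$. Consequently,
\begin{gather}\label{eq:Kin}
\|v^-\|_2^2=\|v^+\|_2^2+O(\Delta\ve_n^2).
\end{gather}
Since $N^{1/2}\ve\leqslant C$, both $V$ and the time derivative of $\wh{\tilde\theta}$ are bounded in the operator norm. Put $y:=Dv^+=O(N\ve_n)$. Lemmas~\ref{lem:Calc}(e) and~\ref{lem:Pot} give
\begin{gather}\label{eq:Affine}
Dv=y+O(\ve_n),\qquad \delta=\delta_n+(t-t_n)y+O(\Delta\ve_n).
\end{gather}
The matrix $A=\wh{\tilde\theta}$ varies by $O(\Delta)$ in the operator norm. By~\eqref{eq:Lip} and~\eqref{eq:Affine}, the matrix $\eta=P(A+\delta)-P(A)$ thus differs from an affine function of~$t$ by
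\[
O\big(\Delta\ve_n+\Delta^2\|y\|\,\|y\|_2\big)=O\big(\Delta\ve_n+\Delta^2N^{5/2}\ve_n^2\big)=O(\ve_n/N).
\]
We may therefore integrate $\dot{\mathcal W}=-\tr{\eta y}+O(\ve_n^2)$ by the trapezoidal rule. Using~\eqref{eq:Local} to return to the exact solution as reference, we obtain
\begin{gather}\label{eq:PotStep}
\mathcal W_{n+1}-\mathcal W_n=-\tfrac12\Delta\tr{(\eta_n+\eta_{n+1})y}+O(\Delta\ve_n^2).
\end{gather}
For the last substep, \eqref{eq:Force} and~\eqref{eq:Local} give
\begin{gather}\label{eq:Kick2}
v_{n+1}=v^-+\tfrac12\Delta D^*\eta_{n+1}+O(\Delta\ve_n).
\end{gather}

\emph{Modified energy.} Put
\[
Z_n:=\tfrac12\|v_n\|_2^2+\mathcal W_n-\tfrac18\Delta^2\|D^*\eta_n\|_2^2+N^{-2\kappa}.
\]
Since $\Delta\|D^*\eta_n\|_2\leqslant Cc\|\delta_n\|_2$, the quantity $Z_n$ is comparable to $\ve_n^2$ for small~$c$. By \eqref{eq:Kick1}, \eqref{eq:Affine} and~\eqref{eq:Kick2}, up to errors $O(\Delta\ve_n^2)$ we have
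\begin{gather*}
Z_n=\tfrac12\|v^+\|_2^2-\tfrac12\Delta\tr{\eta_ny}+\mathcal W_n+N^{-2\kappa},\\
Z_{n+1}=\tfrac12\|v^-\|_2^2+\tfrac12\Delta\tr{\eta_{n+1}y}+\mathcal W_{n+1}+N^{-2\kappa}.
\end{gather*}
Now \eqref{eq:Kin} and~\eqref{eq:PotStep} yield $Z_{n+1}\leqslant(1+C\Delta)Z_n$. Hence $\ve_{n+1}\leqslant CN^{-\kappa}$ for $t_{n+1}\leqslant T$, which closes the induction for large~$N$.

Transporting a function over one step by~$\tilde u$ instead of~$u$ changes it by $O(\Delta^3)$. By Lemma~\ref{lem:Calc}(d), the formula~\eqref{eq:Transport} therefore holds at the times~$t_n$. The rest of the proof of Theorem~\ref{thm:Conv} applies without change.
\end{proof}

\section{Conclusion}\label{sec:Concl}

On the torus and on the sphere, the Hamiltonian structure of the shallow water equations, their energy and momenta, and the family of potential vorticity Casimirs can all be carried over to convergent finite-dimensional models, for any smooth bottom topography. Matrix hydrodynamics is thus not restricted to divergence-free flows.

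The results have several limitations. Convergence is proved for smooth flows with positive depth. Bores dissipate energy, and a conservative model cannot be expected to approximate them strongly. The time integrator conserves the Casimirs and momenta exactly, but the energy only up to the error in Theorem~\ref{thm:Verlet}. On the torus we obtained only first-order accuracy and a stronger restriction on the time step. We have not tested the models numerically.

It would be desirable to find analogous models for basins with shorelines, where the further conservation laws classified in~\cite{BP} become relevant, and for multilayer flows. Another direction is statistical mechanics. By Theorem~\ref{thm:Structure}, the models have compact energy levels and preserve the Liouville measure, so they define equilibrium ensembles of vortices and gravity waves that respect all the Casimirs. The limit of these ensembles as $N\to\infty$ remains to be determined.

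\appendix

\section{Details of the proof of Lemma~\ref{lem:Calc}}\label{sec:Details}

We extend $f\mapsto\hat f$ linearly to complex-valued functions. Each constant in the estimates below is bounded by a polynomial in finitely many $C^r$-norms of the functions on~$\Sigma$ involved. For exponentials it thus grows polynomially in the frequency, and the estimates can be summed or integrated against the rapidly decreasing Fourier transform of a smooth function. The symbol~$\mathfrak d$ stands for $\dd/\dd t$ or for the commutator with a fixed matrix. In both cases
\begin{gather}\label{eq:Duhamel}
\mathfrak d\,e^A=\int_0^1e^{rA}(\mathfrak dA)e^{(1-r)A}\,\dd r.
\end{gather}

\subsection{Products and functions of matrices}

The bounds for $\|\hat f\|$ and $\|w^\sharp\|$ are clear from the definitions. Positivity in~(a) follows from the product estimate on writing $f$ as the sum of a positive constant and the square of a smooth function. We now prove the product estimates in (a) and~(b).

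On the torus, interchanging two adjacent letters $U_1^{\pm1}$ and $U_2^{\pm1}$ in a word changes it by at most $\|K-1\|\leqslant\hbar M$ in the operator norm. This gives $\|\hat f\hat g-\wh{fg}\|\leqslant C/N$, which suffices for both estimates since $\kappa=1$.

On the sphere, let $j,j',j''\in\{1,2,3\}$. By~\eqref{eq:Rel} we have $\|[X_j,X_{j'}]\|\leqslant C/N$, and then $\|[X_j,\hat\theta]\|\leqslant C/N$ by~\eqref{eq:Duhamel}. Hence $[X_j,\tau]=O(N^{-1}+\ve)$, and another use of~\eqref{eq:Rel} gives
\begin{gather}\label{eq:Double}
[X_j,[X_{j'},X_{j''}]]=O(N^{-2}+N^{-1}\ve)=O(\ve).
\end{gather}
For $A=ik\cdot X$ and $B=il\cdot X$, differentiating $e^{(1-s)(A+B)}e^{sA}e^{sB}$ in~$s$ yields
\[
e^Ae^B-e^{A+B}=\int_0^1\!\!\int_0^se^{(1-s)(A+B)}e^{rA}[A,B]\,e^{(s-r)A}e^{sB}\,\dd r\,\dd s.
\]
In particular, the left-hand side has operator norm at most $C/N$. By~\eqref{eq:Double}, moving $[A,B]$ to the left in the integrand costs $O(\ve)$. The remaining product of exponentials differs from $e^{A+B}$ by at most $C/N$ in the operator norm. Thus $e^Ae^B=e^{A+B}+\frac12[A,B]e^{A+B}+O(\ve)$, and $e^A\circ e^B=e^{A+B}+O(\ve)$. Integrating in $k$ and~$l$, we obtain
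\[
\|F_1(X)F_2(X)-(F_1F_2)(X)\|\leqslant C/N,\qquad F_1(X)\circ F_2(X)=(F_1F_2)(X)+O(\ve).
\]
A function $F$ vanishing on the sphere has the form $(|x|^2-1)F_2$ with smooth~$F_2$, and the Weyl calculus sends $|x|^2-1$ to $-\tau^2/N^2$. So $\|F(X)\|\leqslant C/N$ and $F(X)=O(\ve)$. Within these errors, $\hat f$ does not depend on the choice of the extension of~$f$. Both product estimates follow.

On either surface, the identity $\frac12(ABA'+A'BA)=(A\circ B)\circ A'+A\circ(B\circ A')-(A\circ A')\circ B$ now gives
\begin{gather}\label{eq:Triple}
\tfrac12\big(\hat f_1\hat g\hat f_2+\hat f_2\hat g\hat f_1\big)=\wh{f_1gf_2}+O(\ve).
\end{gather}
For real~$f$, the matrix $Y(s)=\wh{e^{isf}}$ satisfies $Y'=i\hat f\circ Y+O(\ve)$ and $Y(0)=1$. The homogeneous equation has the isometric propagator $Y\mapsto e^{is\hat f/2}Ye^{is\hat f/2}$. Hence $e^{is\hat f}=\wh{e^{isf}}+O(\ve)$. Since $\|\hat f\|$ is bounded, we may take $R$ with compact support, and Fourier inversion completes the proof of~(b).

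Finally, suppose that $\mathfrak d\hat f=\hat g+O(\ve)$. We insert this and the formula for $e^{is\hat f}$ into~\eqref{eq:Duhamel}, symmetrize under $r\mapsto1-r$ and apply~\eqref{eq:Triple}. The result is the chain rule
\begin{gather}\label{eq:Chain}
\mathfrak d\,e^{i\hat f}=\wh{ige^{if}}+O(\ve),\qquad \mathfrak dR(\hat f)=\wh{R'(f)g}+O(\ve).
\end{gather}

\subsection{Assertions (c)--(e) for the sphere}

\noindent\emph{Derivations.} Let $w$ be tangent to the sphere. Applying~\eqref{eq:Chain} to $k\cdot X=\wh{k\cdot x}$ and integrating in~$k$, we find that
\begin{gather}\label{eq:Der}
\mathfrak dX_j=\hat w_j+O(\ve),\ \ j=1,2,3,\qquad\mbox{implies}\qquad \mathfrak d\hat f=\wh{w\cdot\nabla f}+O(\ve).
\end{gather}
In this subsection $\{f,g\}:=x\cdot(\nabla f\times\nabla g)$. By~\eqref{eq:Rel} and~(b), the formula
\begin{gather}\label{eq:Comm}
\frac N{2i}[\hat f,\hat g]=\wh{\theta\{f,g\}}+O(\ve)
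\end{gather}
holds when $f$ and $g$ are coordinate functions. Using~\eqref{eq:Der} in each argument in turn extends it to all $f$ and~$g$. Since $\tau=\hat\theta+O(\ve)$, we get $[\hat f,\tau]=2iN^{-1}\wh{\theta\{f,\theta\}}+O(\ve)$. Consequently,
\begin{gather}\label{eq:X0}
[\hat f,X_0]=O(\ve),\qquad N[X_j,[\hat f,X_0]]=O(\ve),\quad j=1,2,3.
\end{gather}

\noindent\emph{Divergence and curl.} Multiplying out the Pauli matrices gives
\begin{gather}\label{eq:Sharp}
(w^\sharp)_0=\frac i2\sum_{j=1}^3[X_j,\hat\omega_j],\qquad (w^\sharp)_3=\hat\omega_1\circ X_2-\hat\omega_2\circ X_1-\frac i2[\hat\omega_3,X_0]\quad\mbox{and cyclically}.
\end{gather}
We have $\omega\times x=w$, $\sum_j\{x_j,w_j\}=-\curl w$ and $\curl\omega=\dv w$. Hence
\begin{gather}\label{eq:Comp}
(w^\sharp)_j=\hat w_j+O(\ve),\ \ j=1,2,3,\qquad Dw^\sharp=N(w^\sharp)_0=\wh{\theta\dv w}+O(\ve).
\end{gather}
This also proves the formulas for $(w^\sharp,w'^\sharp)$ and for $z_N=(0,\hat z_1,\hat z_2,\hat z_3)$. The Leibniz rule and \eqref{eq:Comm}--\eqref{eq:Sharp} give $\frac N{2i}[X_j,(w^\sharp)_j]=\wh{\theta\{x_j,w_j\}}+O(\ve)$ for $j=1,2,3$, whereas $N[X_0,(w^\sharp)_0]=[X_0,Dw^\sharp]=O(\ve)$. The formula for $Q(G,w^\sharp)$ follows.

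\medskip\noindent\emph{Pressure.} Tangent vectors are the Hermitian matrices that anticommute with~$S$, and $\Pi A=\frac12S[S,A]=\frac14[S,[S,A]]$. For $p=R(\hat\theta)$ we thus have
\[
D^*p=N\,\Pi(1\otimes p)=-\frac i2\Big[\frac N{2i}[S,1\otimes p],\;S\Big].
\]
The zeroth component of $\frac N{2i}[S,1\otimes p]$ is $\frac1{2i}[\tau-\hat\theta,p]=O(\ve)$. By \eqref{eq:Chain} and~\eqref{eq:Comm}, its $j$th component is $\wh{\theta\{x_j,R(\theta)\}}+O(\ve)$. Since $\theta\{x_j,R(\theta)\}$ is the $j$th component of $x\times(-\theta\nabla R(\theta))$, the formula for $D^*R(\hat\theta)$ follows from the definition of~$\sharp$.

\medskip\noindent\emph{Projection.} Let $y$ be a smooth $\mathbb R^3$-valued function on the sphere with tangential part~$y^\top$, and let $g$ be a smooth function. We claim that
\begin{gather}\label{eq:Proj}
\Pi\big(N^{-1}\hat g,\,\hat y_1,\,\hat y_2,\,\hat y_3\big)=(y^\top)^\sharp+O(\ve).
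\end{gather}
By~\eqref{eq:Comp}, after subtracting the tangent vector $(y^\top)^\sharp$ and changing~$g$ we may assume that $y=\lambda x$. The tuple then equals $(1\otimes\hat\lambda)\circ S+N^{-1}\,1\otimes\wh{g-\lambda\theta}+O(\ve)$. The first term commutes with~$S$, and so its projection vanishes. The commutator of the second term with~$S$ is $O(N^{-2})$. This proves~\eqref{eq:Proj}.

If $F$ is the harmonic extension of~$f$, cyclicity of the trace gives $\dd\tr{\hat f}(\xi)=\sum_{j=1}^3\tr{(\partial_jF)(X)\,\xi_j}$. Hence~\eqref{eq:Proj} yields the formula for $\grad\tr{\hat f}$, which completes~(c).

\medskip\noindent\emph{Time derivatives.} Under the hypothesis of~(d), by~\eqref{eq:Comp} we have $\dot X_j=\hat u_j+O(\ve)$ for $j=1,2,3$ and $\dot X_0=N^{-1}\wh{\theta\dv u}+O(\ve)$. The first formula in~(d) follows from~\eqref{eq:Der}. Now we differentiate~\eqref{eq:Sharp} and use this formula together with (b), \eqref{eq:Comm} and~\eqref{eq:X0}. The derivative of $(w^\sharp)_0$ is $N^{-1}\hat g+O(\ve)$ for some smooth~$g$. The derivative of $[\hat\omega_j,X_0]$ is $O(\ve)$, and that of $(w^\sharp)_j$ is $\wh{\partial_tw_j+u\cdot\nabla w_j}+O(\ve)$. So~\eqref{eq:Proj} gives the second formula in~(d).

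For~(e), recall that $D\xi=N\xi_0$. Differentiating $S\circ\xi=0$ shows that the normal part of $\dot\xi$ is $-S(\dot S\circ\xi)$, whose norm $\|\cdot\|_2$ is at most $C\|\dot G\|\,\|\xi\|_2$.

\subsection{Assertions (c)--(e) for the torus}

Here $\hbar=O(\ve)$, and so the order of factors of the form $\hat f$ is irrelevant modulo $O(\ve)$. By~\eqref{eq:TorusM} we have $\Ad_{U_1}U_2=KU_2$ and $\Ad_{U_2}U_1=K^{-1}U_1$, where $K^{\pm1}=1\pm i\hbar\hat\theta+O(\hbar\ve)$. Applying this to each letter of a word, we obtain for $A=\hat f$
\begin{gather}\label{eq:Shift}
\Ad_{U_1}^{\pm1}A=A\pm\hbar\wh{\theta\partial_2f}+O(\hbar\ve),\qquad \Ad_{U_2}^{\pm1}A=A\mp\hbar\wh{\theta\partial_1f}+O(\hbar\ve).
\end{gather}
The formulas with the lower signs follow from those with the upper signs by applying $\Ad_{U_j}^{-1}$. By~\eqref{eq:Chain} with $\mathfrak d=\hbar^{-1}[U_j^{\pm1},\cdot]$, they also hold for $A=R(\hat\theta)$ and $f=R(\theta)$. In both cases $[\tau,A]=O(\ve)$, whence
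\begin{gather}\label{eq:AdK}
e^{is\hbar\tau}Ae^{-is\hbar\tau}=A+O(\hbar\ve),\qquad |s|\leqslant1.
\end{gather}
Differentiating~\eqref{eq:TorusM} along a tangent vector~$\xi$ with components $(\alpha_1,\alpha_2)$ gives
\begin{gather}\label{eq:DTorus}
\hbar\,\mathcal TD\xi=(1-\Ad_K\Ad_{U_2})\alpha_1+(\Ad_{U_1}-\Ad_K)\alpha_2,\qquad \mathcal TB:=\int_0^1e^{is\hbar\tau}Be^{-is\hbar\tau}\dd s.
\end{gather}
The operator $\mathcal T-1$ has norm $O(\hbar)$ with respect to both matrix norms. So $\mathcal T$ is invertible for large~$N$, and $A':=(\mathcal T^*)^{-1}A=A+O(\hbar\ve)$ by~\eqref{eq:AdK}. The components of $D^*A$ are
\[
\hbar^{-1}\big(1-\Ad_{U_2}^{-1}\Ad_K^{-1}\big)A',\qquad \hbar^{-1}\big(\Ad_{U_1}^{-1}-\Ad_K^{-1}\big)A'.
\]
The formulas for $Dw^\sharp$, $D^*R(\hat\theta)$ and $Q(G,w^\sharp)$ now follow from \eqref{eq:Shift} and~\eqref{eq:AdK}. The formula for $(w^\sharp,w'^\sharp)$ follows from~(a), and $z_N=z^\sharp$ holds exactly.

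The derivative of a word along~$\xi$ is the sum of the words obtained by replacing one letter $U_j$ with $i\alpha_jU_j$, or one letter $U_j^{-1}$ with $-iU_j^{-1}\alpha_j$. Taking the trace and reordering the letters gives the formula for $\grad\tr{\hat f}$. Substituting $\alpha_j=\hat u_j+O(\ve)$ gives the first formula in~(d).

If $\dot G$ has the components~$\beta_j$, then $\Pi\dot\xi$ has the components $\dot\alpha_j+\frac i2[\alpha_j,\beta_j]$. For $\alpha_j=\hat w_j$ and $\beta_j=\hat u_j+O(\ve)$ the commutator is $O(\ve)$, which proves the second formula in~(d).

The first bound in~(e) is immediate from~\eqref{eq:DTorus}. The same formula gives $\|\hbar\dot\tau\|\leqslant C\|\dot G\|$. Hence the time derivatives of $\mathcal T^{-1}$, $\Ad_K$ and $\Ad_{U_j}$, as operators in the norm $\|\cdot\|_2$, are bounded by $C\|\dot G\|$. Since $\|\dot\alpha_j\|_2\leqslant\|\Pi\dot\xi\|_2+\|\dot G\|\,\|\xi\|_2$, differentiating~\eqref{eq:DTorus} gives the second bound. The lemma is proved.

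\end{document}
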